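# Interplay of interference and interaction in the two-loop renormalization of a disordered two-dimensional electron gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** The two-loop terms of the scaling equations that come from the interplay of weak localization and electron-electron interaction are found in closed form, at arbitrary singlet and triplet amplitudes and without a many-valley approximation. They complete the two-loop $\beta$ function of the spin-polarized Coulomb gas with time-reversal symmetry, where the interplay increases the prefactor of the interaction correction. In a perpendicular field that gaps the Cooperons the interplay gives no prefactor at order $1/\sigma$, so it does not account for the reduction observed in hole gases.

---

Weak localization and electron-electron interaction both give logarithmic corrections to the conductivity of a disordered two-dimensional metal [1]. The renormalization group (RG) sums these logarithms [2,3]. For one valley and Coulomb interaction the one-loop equations are

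$$
\frac{d\sigma}{d\xi}=-1-[1+3f(\gamma_2)],\qquad \frac{d\gamma_2}{d\xi}=\frac{(1+\gamma_2)^2}{2\sigma},\qquad f(\gamma)=1-\frac{1+\gamma}{\gamma}\ln(1+\gamma). \tag{1}
$$

Here $\sigma$ is in units of $G_0=e^2/2\pi^2\hbar$, $\xi=\ln(L^2/l^2)$ with $L$ the running length and $l$ the mean free path, and $\gamma_2=-F_0^\sigma/(1+F_0^\sigma)$ is the triplet amplitude.

Measurements at low conductivity depart from Eq. (1). Minkov *et al.* [4] found that in a hole gas $\gamma_2$ grows more slowly than predicted, and that the interaction correction acquires the empirical prefactor

$$
\alpha_i=1-4/\sigma_0, \tag{2}
$$

where $\sigma_0$ is the Drude conductivity. The slow growth is also seen for electrons [5]. Two possible origins of Eq. (2) were proposed in Ref. [4] and left open: the interplay of interference and interaction, and the second loop in the interaction itself.

Much less is known at two loops than at one. With time reversal broken, the $\beta$ function is known for the singlet Coulomb channel [6], and the frequency renormalization $z$ for arbitrary amplitudes [7]. There are results for $\gamma_2\gg1$ [8], for infinitely many valleys [9], and for moments of the local density of states [10]. Closest to the present work are Refs. [11,12], which treat the cross term of weak localization and the singlet Coulomb interaction and its effect on the magnetoconductivity. To our knowledge, the two-loop RG functions with Cooperons have not been obtained for a finite number of valleys at general interaction strength (see the review [13]).

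In this paper we calculate the whole Cooperon contribution to the two-loop flow of $\sigma$, $\gamma_2$ and $z$ at zero Cooper-channel amplitude. We first reduce the conductivity to a problem with three levels. We then evaluate its ultraviolet poles and repeat the calculation for the thermodynamic potential. Finally, we discuss $F_0^\sigma$ and $\alpha_i$. The two-loop triplet term that contains only diffusons is not calculated here.

## I. Theory

Consider $N$ equivalent flavors, each with conductance $g$ in units of $e^2/h$, so that $\sigma=\pi Ng$. The orthogonal class has $\eta=1$, with $N=2$ for one valley and $N=1$ for a spin-polarized gas. Strong spin-orbit scattering corresponds to $\eta=-1$, $N=1$. There are $N^2$ particle-hole channels $j$. The singlet has amplitude $\gamma_s$ and the others have $\gamma_2$. The Coulomb limit $\gamma_s\to-1$ is taken at the end. We write $s_j=1+\gamma_j$, $\ell_j=\ln s_j$ and $f_j=f(\gamma_j)$.

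Let the subscript U denote the RG functions, through two loops, of the same model without Cooperons. In minimal subtraction and at zero Cooper amplitude, we will derive

$$
\frac{d\sigma}{d\xi}=\Big(\frac{d\sigma}{d\xi}\Big)_{\rm U}-\frac{\eta N}{2}+\frac{N^2}{4\sigma}-\frac{\eta N}{\sigma}\sum_j\Big[f_j+\frac{s_j\ell_j}{4}\Big], \tag{3}
$$

$$
\frac{d\ln z}{d\xi}=\Big(\frac{d\ln z}{d\xi}\Big)_{\rm U},\qquad
\frac{d\gamma_2}{d\xi}=\Big(\frac{d\gamma_2}{d\xi}\Big)_{\rm U}-\frac{2\gamma_2^2(1+\gamma_2)[1+\ln(1+\gamma_2)]}{\sigma^2}, \tag{4}
$$

the last equation being for $N=2$.

We use the replica $\sigma$ model [2] with the interaction decoupled by fields $\phi_j$. Its diffuson part is

$$
S=\int d^dr\Big\{\frac g8{\rm tr}(\nabla Q-i[\mathbf A,Q])^2-\frac g2{\rm tr}\,EQ-\frac{g}{2\omega_1}\sum_{j,\omega}\frac{|\phi_j(\omega)|^2}{\gamma_j}\Big\},\qquad E=\hat\epsilon+\sum_j\hat\phi_jt_j+\frac m2\Lambda . \tag{5}
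$$

Here $Q^2=1$, $\Lambda={\rm sgn}\,\hat\epsilon$, and the flavor generators obey ${\rm tr}\,t_it_j=\delta_{ij}$. Energies are rescaled by a factor proportional to $z/g$, and $\omega_1$ is the rescaled Matsubara spacing. The mass $m$ is the infrared regulator of Refs. [6,7]. The diffuson and the screened interaction are

$$
D=\frac1{q^2+m+\omega},\qquad \overline{|\phi_j|^2}=-\frac{\omega_1}{g}v_j,\qquad v_j=\frac{\gamma_j}{1+\gamma_j\omega D}. \tag{6}
$$

With time-reversal symmetry $Q$ is doubled, $\mathbf A\to{\rm diag}(\mathbf A,-\mathbf A^T)$, $E\to{\rm diag}(E,E^T)$, and the traces are halved.

We work in $d=2-2\varepsilon$ and write $\int_k=\int d^dk/(2\pi)^d$. Define

$$
I=I(m)=\int_k\frac1{k^2+m}=\frac{c\,m^{-\varepsilon}}{\varepsilon},\qquad c=\frac{\Gamma(1+\varepsilon)}{(4\pi)^{1-\varepsilon}},
$$

together with $I_2=-I'(m)$, $J=I(m+\omega)$ and $J_2=-\partial_\omega J$. Let $\langle X\rangle=\int_0^\infty d\omega\int_q vX$, omitting the channel index where possible. Integrating over $\omega$ first gives

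$$
\langle D^2\rangle=\ell I,\qquad \langle q^2D^3\rangle=-\tfrac d2 fI. \tag{7}
$$

Let us identify the terms that are needed. We integrate over $Q$ around its saddle point at fixed $\phi$ and uniform $\mathbf A$, in the spirit of Ref. [14]. This gives a classical action of order $g$, diffuson and Cooperon determinants of order 1, and corrections of order $1/g$. Each $\phi$ line costs $1/g$. The vertices $\phi$, $\phi AA$ and $\phi\phi A$ vanish by particle-hole symmetry, and $\phi A$ vanishes for uniform $\mathbf A$. Cooperons therefore enter the conductivity at order $1/g$ in three ways:

- the two-loop term at $\phi=0$;
- the $A^2\phi^2$ term of the Cooperon determinant $F_c$;
- the $\phi^2$ term of $F_c$, inserted in the interaction line of the one-loop correction.

The first is known. Without interaction, the two-loop term of $d\sigma/d\xi$ is $-N^2/4\sigma$ in the unitary class and zero in the other two classes [15]. This gives the term $+N^2/4\sigma$ in Eq. (3).

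To find $F_c$, write the saddle point as $Q=U\Lambda U^{-1}$. In blocks of positive and negative energy, let

$$
\mathbf K=U^{-1}(\nabla-i\mathbf A)U=\begin{pmatrix}\mathbf K_+&\mathbf e\\-\bar{\mathbf e}&\mathbf K_-\end{pmatrix},
$$

and let $E_\pm$ be the diagonal blocks of $U^{-1}EU$. In this frame the Cooperon rotations are generated by $\left(\begin{smallmatrix}0&\Psi\\-\Psi^\dagger&0\end{smallmatrix}\right)$, where $\Psi=\left(\begin{smallmatrix}0&\psi\\ \eta\psi^T&0\end{smallmatrix}\right)$ and $\psi$ is unconstrained. With $\parallel$ and $\perp$ denoting block-diagonal and off-diagonal parts, the quadratic action is

$$
\frac g2\int\Big\{|\nabla\Psi+\mathbf K_\parallel\Psi+\Psi\mathbf K_\parallel^T|^2-|\mathbf K_\perp\Psi+\Psi\mathbf K_\perp^T|^2+2\,{\rm tr}\,\Lambda E_\parallel\Psi\Psi^\dagger\Big\}=g\int{\rm tr}\,\psi^\dagger(\mathcal L+V)\psi ,
$$

$$
\mathcal L=-(\nabla+\mathbf K_++\mathbf K_-)^2+(E_+-\mathbf e\cdot\bar{\mathbf e})-(E_-+\bar{\mathbf e}\cdot\mathbf e),\qquad V\psi=-2\eta\,e_\mu\psi^T\bar e_\mu^T . \tag{8}
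$$

The matrices $\mathbf K_+$, $E_+$ and $\mathbf e\cdot\bar{\mathbf e}$ act on the first index of $\psi$, and the others on the second. Thus $F_c={\rm Tr}\ln(\mathcal L+V)$.

To fourth order in the fields, at most $V^2$ appears. The terms even in $V$ contain two matrix traces and have the topology of an annulus. The term linear in $V$ contains one trace and is a Möbius strip:

$$
F_M=-2\eta\int d^dr\;\mathbf e_{il}\cdot\bar{\mathbf e}_{kj}\,(\mathcal L^{-1})_{jl,ik}(\mathbf r,\mathbf r). \tag{9}
$$

Next we reduce the linear response to a finite problem. For $\mathbf A=2\mathbf a\cos\Omega\tau$, the conductance is the coefficient of $a^2|\Omega|/\omega_1$ in the effective action, and its classical value is $Ng$. At $m>0$ the summand of each energy sum is smooth except where an energy changes sign. When the terms with $\pm\Omega$ are added, all contributions of first order in $\Omega$ cancel, except those of the $|\Omega|/\omega_1$ pairs of levels that $\mathbf A$ connects across zero. Each pair contributes as a two-level system at zero energy with $\mathbf A=\mathbf a\tau_x$ and $\Lambda=\tau_z$, minus the mean of the results for $\Lambda=\pm1$. The latter vanish, because $\mathbf A$ is then a pure gauge.

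The field $\phi(\omega)$ takes this pair to energy $-\omega$, or with an equal result to $+\omega$. There both levels have the same sign, so $\tau_x$ can be diagonalized. Its two eigenstates enter with weight $1/2$ each and differ only by $\mathbf a\to-\mathbf a$. We are left with three levels:

$$
\Lambda={\rm diag}(1,-1,-1),\qquad \mathbf A_{12}=\mathbf A_{21}=\mathbf a,\qquad E_{13}=E_{23}=\phi,\qquad E_{31}=E_{32}=\bar\phi .
$$

The diagonal of $E$ is $(m/2,\,-m/2,\,-\omega-m/2)$. We have gauged away $\mathbf A_{33}=\mathbf a$, so that $\phi\propto e^{i\mathbf p\mathbf r}$ with $\mathbf p=\mathbf q+\mathbf a$.

Take $U=\exp(\bar w|3\rangle\langle1|-w|1\rangle\langle3|)$ with $w\propto e^{i\mathbf p\mathbf r}$, and put $\rho=w\bar w$. To second order in $w$ and $\phi$,

$$
\begin{gathered}
\mathbf e_{12}=-\bar{\mathbf e}_{21}=-i\mathbf a(1-\rho/2),\qquad \mathbf e_{13}=-i\mathbf pw,\qquad \bar{\mathbf e}_{31}=i\mathbf p\bar w,\\
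\mathbf K_+=-i\mathbf p\rho,\qquad (\mathbf K_-)_{23}=i\mathbf aw,\qquad (\mathbf K_-)_{32}=i\mathbf a\bar w,\\
E_+=m/2-(m+\omega)\rho+\phi\bar w+\bar\phi w .
\end{gathered} \tag{10}
$$

The only other changes are terms of order $\rho$ in the 33 elements of $\mathbf K_-$ and $E_-$, which will not be needed.

The classical action is $g(a^2+\Delta\rho-\phi\bar w-\bar\phi w)$, where $\Delta=D^{-1}+2\mathbf q\cdot\mathbf a$. Hence $w=\phi/\Delta$ and $S=ga^2-g|\phi|^2/\Delta$. The second-order shift of the saddle point could enter $F_M$ only as a uniform rotation of levels 1 and 2. By the symmetry $\mathbf a\to-\mathbf a$, $F_M$ is even in that rotation, so the shift drops out.

As a check, averaging the $a^2|\phi|^2$ term of $S$ with Eq. (6) gives $2\langle4q^2D^3/d\rangle=-4fI$ per channel. At $\phi=0$, Eq. (9) gives $-2\eta a^2I$ per flavor. Together these reproduce the one-loop result

$$
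Ng'=Ng-\Big(2\eta N+4\sum_jf_j\Big)I. \tag{11}
$$

The Cooperon now has two components, $\psi_{12}$ and $\psi_{13}$. Equations (8) and (10) give

$$
\begin{gathered}
\mathcal L_{22}=k^2+m-2a^2+\rho(\Delta+2a^2-2\mathbf k\cdot\mathbf p),\qquad \mathcal L_{33}=k^2+m+\omega-a^2+O(\rho),\\
\mathcal L_{23}=(2\mathbf a\cdot\mathbf k-\Delta)w,\qquad \mathcal L_{32}=(2\mathbf a\cdot\mathbf k-\Delta)\bar w ,
\end{gathered}
$$

where in the second line $\mathbf k$ is the momentum of $\psi_{13}$. Let $C_\omega(\mathbf k)=(k^2+m+\omega)^{-1}$. Inverting $\mathcal L$ in Eq. (9), we find that the $\phi^2$ part of $F_M$ is $-2\eta|\phi|^2R$. To order $a^2$,

$$
R=\frac1{\Delta^2}\int_k\Big\{\frac{p^2}{k^2+m+\omega-a^2}+2(\mathbf a\cdot\mathbf p)(\Delta-2\mathbf a\cdot\mathbf k)C_0(\mathbf k+\mathbf p)C_\omega(\mathbf k)+a^2\big[\Delta^2C_0^2(\mathbf k+\mathbf p)C_\omega(\mathbf k)-C_0(\mathbf k)-\Delta C_0^2(\mathbf k)\big]\Big\}. \tag{12}
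$$

We expand at fixed $\mathbf q$ and average over its direction, so that $R=q^2D^2J+a^2R_2$. With $\Pi_n=\int_kC_0^n(\mathbf k)C_\omega(\mathbf k-\mathbf q)$,

$$
\begin{aligned}
R_2={}&J\Big(D^2-\frac8dq^2D^3+\frac{12}dq^4D^4\Big)+q^2D^2J_2+2D\Pi_1+\Pi_2-D^2I-DI_2\\
&-\frac4d\int_k(\mathbf k\cdot\mathbf q)\big[D^2C_0(\mathbf k)+DC_0^2(\mathbf k)\big]C_\omega(\mathbf k-\mathbf q).
\end{aligned}
$$

The identity $2\mathbf k\cdot\mathbf q=C_0^{-1}(\mathbf k)-C_\omega^{-1}(\mathbf k-\mathbf q)+D^{-1}-m$ turns this into

$$
R_2=\Big(1-\frac2d\Big)X+\frac{2m}dD(D\Pi_1+\Pi_2)+\frac4dJ(3q^4D^4-2q^2D^3)+q^2D^2J_2, \tag{13}
$$

where $X=2D\Pi_1+\Pi_2-DI_2+D^2(J-I)$. The two-center integrals $\Pi_n$ now appear only with a factor $d-2$ or $m$, which is why a closed form exists. At $q=0$ and $m\to0$ the kernel vanishes, as gauge invariance requires.

The term $q^2D^2J$ of $R$ changes the interaction by $\delta v=-2\eta v^2\omega q^2D^2J/g$. Including its effect on the one-loop correction, the Möbius contribution is

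$$
\delta(Ng)_M=\frac{4\eta}g\sum_j\Big\langle R_2-\frac4d v_j\,\omega q^4D^5J\Big\rangle . \tag{14}
$$

We now find the poles of the four terms of Eq. (13), dropping finite parts.

The first term requires only the double pole of $\langle X\rangle$. At fixed $\omega$, the integral $\int_qvX$ is finite in $d=2$. For $\omega\gg m$ it is the sum of a part proportional to $\omega^{-1-2\varepsilon}$ and a part proportional to $m^{-\varepsilon}\omega^{-1-\varepsilon}$, whose poles must therefore cancel. The second part follows by expanding in the momentum of $C_0$, which gives $X\to I(\varepsilon D^2+2q^2D^3)$. Integration over $\omega$ supplies $1/2\varepsilon$ for the first part and $1/\varepsilon$ for the second. The double pole is thus half that of the second part alone, and Eq. (7) gives $\langle X\rangle=-fI^2+O(1/\varepsilon)$. The first term contributes $\varepsilon fI^2$.

The second term diverges only through $\Pi_2\to DI_2$ at large $\omega$. Since $mI_2=\varepsilon I$, it contributes $\varepsilon\ell I^2$.

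The third term combines with the last term of Eq. (14). Using $\partial v/\partial q^2=v^2\omega D^2$ and $\int_qq^2\partial_{q^2}(\cdots)=-\frac d2\int_q(\cdots)$, we obtain

$$
\frac4d\int_qv\,(3q^4D^4-2q^2D^3-v\omega q^4D^5)=-\varepsilon\,\frac4d\int_qvq^2D^3 . \tag{15}
$$

At large $\omega$ the right side tends to $2\varepsilon fc\,\omega^{-1-\varepsilon}$. Multiplying by $J$ and integrating gives $\varepsilon fI^2$.

For the fourth term put $m_1=m+\omega$ and $m_2=m+s\omega$. Then

$$
Y\equiv\omega\int_qvq^2D^2=m_2I(m_2)-m_1I(m_1)=\gamma\omega J+m_2[I(m_2)-J]. \tag{16}
$$

We have $\int_0^\infty JJ_2\,d\omega=I^2/2$ exactly. The last term of Eq. (16) is finite and tends to $-cs\ell\,\omega^{1-\varepsilon}$. The fourth term therefore contributes $(\gamma-\varepsilon s\ell)I^2/2$. In total,

$$
\delta(Ng)_M=\frac{\eta I^2}g\sum_j\big[2\gamma_j+\varepsilon(8f_j+4\ell_j-2s_j\ell_j)\big]. \tag{17}
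$$

Let us turn to the annulus. It survives the replica limit only if the interaction line joins its two traces, and the flavor traces then select the singlet channel with weight $N$. One trace contains the pair of levels at zero energy, and the other contains a level of energy $\mp\omega$. On the latter $\mathbf A$ is a pure gauge. Both $\mathbf A$ vertices thus lie on the first trace, and the line is static.

Static fields $\phi_1$ and $\phi_2$ on the two traces leave $Q=\Lambda$. The determinant is then ${\rm Tr}\ln[-\nabla^2+m+\omega-a^2\pm(\phi_1-\phi_2)]$. Its $\phi_1\phi_2$ term averages to $-(N\gamma_s\omega_1/g)\,I^2(m+\omega-a^2)$. Taking the coefficient of $a^2$ and summing over energies of both signs gives

$$
\delta(Ng)_{\rm ann}=-2N\gamma_sI^2/g. \tag{18}
$$

Two one-loop renormalizations must be added. The first is that of the regulator, $g'm'\Lambda=gm\overline Q$ [6,7]. Here $\overline Q=\Lambda(1+2I\sum_j\ell_j/Ng)$ has no Cooperon part, so Eq. (11) gives

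$$
m'=m\Big\{1+\frac I{Ng}\Big[2\eta N+\sum_j(4f_j+2\ell_j)\Big]\Big\}. \tag{19}
$$

Expressing Eq. (11) through $m'$ adds the cross term $-\varepsilon\eta(I^2/g)\sum_j(16f_j+4\ell_j)$. The terms $4\ell_j$, which are singular in the Coulomb limit, cancel against Eq. (17).

The second is the generation of a Cooper amplitude $\lambda$. For spin 1/2, $\lambda=2\gamma_c$ in the notation of Refs. [13,16]. To first order this interaction contracts two Cooperon fields at one point. It therefore adds $2\lambda\int J_2\,d\omega=2\lambda I$ to Eq. (11), with a coefficient independent of $d$. Put $\bar I=I(L^{-2})$. The double poles of Eqs. (17) and (18) require the bare amplitude

$$
\lambda_0=\lambda-2\kappa\bar I/g,\qquad \kappa=\eta\sum_j\gamma_j-N\gamma_s . \tag{20}
$$

Equation (20) is a stringent test. It gives $d\gamma_c/d\xi=(3\gamma_2-\gamma_s)/2\sigma$ for $N=2$, and $-\gamma_s/2\sigma$ for spin-orbit scattering. Both agree with the known one-loop equations [16]. For a polarized gas the Pauli principle forbids this amplitude, and indeed $\kappa=0$.

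The amplitudes $\gamma_j$ have no one-loop Cooperon renormalization at $\lambda=0$ [16]. The complete cross term is therefore

$$
\delta(Ng)=\frac1g\Big\{2\kappa(I^2-2I\bar I)-\varepsilon\eta I^2\sum_j(8f_j+2s_j\ell_j)\Big\}. \tag{21}
$$

The combination $I^2-2I\bar I=(I-\bar I)^2-\bar I^2$ leaves a pure double pole, which does not enter the RG functions. A simple pole $b\,\varepsilon\bar I^2$ adds $2bc^2=b/8\pi^2$ to the derivative with respect to $\xi$. With $\sigma=\pi Ng$, this is the last term of Eq. (3).

The same diagrams at $\mathbf a=0$ give the thermodynamic potential. Each frequency $\omega$ is shared by $\omega/\omega_1$ pairs of levels, and $\int_q\ln(1+\gamma\omega D)=2Y/d$. Omitting the two-loop terms without Cooperons, the action per replica and unit area is

$$
\sum_{\omega>0}\Big\{\frac{Ng\omega}2+\frac2d\sum_jY_j+\lambda\omega J+\frac{2\eta}gJ\sum_jY_j-\frac{N\gamma_s}g\omega J^2\Big\}. \tag{22}
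$$

The last term equals its diffuson counterpart in Eq. (A.2) of Ref. [7], as it should.

At $m=0$ we have $Y_j=\omega J(s_j^{1-\varepsilon}-1)$, and the summand divided by its first term is $z'/z$ [6]. At fixed physical frequency $J/g\propto g^{\varepsilon-1}$. Replacing the bare $g$ by $g+2\eta\bar I$ thus multiplies the one-loop term by $1-2\eta(1-\varepsilon)\bar I/g$. Using Eq. (20) as well, the Cooperon part of $z'/z$ is

$$
\frac2{Ng^2}\Big\{2\eta\sum_j(s_j^{1-\varepsilon}-1)(J^2-J\bar I)-N\gamma_sJ^2-2\kappa J\bar I\Big\}.
$$

Since $J^2-J\bar I$ has only a simple pole, we may set $s_j^{1-\varepsilon}-1=\gamma_j$. The braces then equal $(2\eta\sum_j\gamma_j-N\gamma_s)(J^2-2J\bar I)$. No simple pole remains, which gives the first of Eqs. (4).

For $N=2$ we find $\gamma\equiv\gamma_2$ from the spin susceptibility $\chi\propto zs$, where now $s=1+\gamma$. A Stoner-enhanced Zeeman energy $h$ adds the classical term $-gh^2/4s\omega_1$. It also replaces $m$ by $m\pm ih$ in the two modes with opposite spins, for diffusons and Cooperons alike. In the annulus each of these modes has weight $(\gamma_s-\gamma)/2$. At zero temperature the field-dependent part of Eq. (22) is $\sum_\pm W(m\pm ih)/\omega_1$, with

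$$
W=\int_0^\infty d\omega\Big\{\frac2dY+\gamma_c\omega J+\frac2gJY-\frac{\gamma_s-\gamma}{2g}\omega J^2\Big\}. \tag{23}
$$

Hence $\delta\chi/\chi=4sW''(m)/g$. Integration by parts gives

$$
\partial_m^2\!\int\frac2dY\,d\omega=\frac{\gamma I}s,\qquad \partial_m^2\!\int\omega J^n\,d\omega=I^n,\qquad \partial_m^2\!\int JY\,d\omega=(1-\varepsilon)\Big[\gamma I^2+\gamma^2\!\int I(m_1)I'(m_2)\,d\omega\Big].
$$

Writing $I(m_1)=I(m_2)+[I(m_1)-I(m_2)]$ shows that the last integral is $-(1+\varepsilon\ell)I^2/2s$, up to finite terms.

The first relation gives $d\ln\chi/d\xi=2\gamma/\sigma$, the known one-loop result. Cooperons do not renormalize the product $gm$, so this term again acquires the factor $1-2(1-\varepsilon)\bar I/g$. With Eq. (20), the Cooperon part of $\delta\chi/\chi$ is

$$
\frac4{g^2}\Big\{\Big[\gamma(2+\gamma)+\frac s2(\gamma-\gamma_s)\Big](I^2-2I\bar I)+\varepsilon\big[2\gamma I\bar I-(2\gamma+\gamma^2+\gamma^2\ell)I^2\big]\Big\}. \tag{24}
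$$

The same $\lambda_0$ thus removes the nonlocal poles from $\sigma$, $z$ and $\chi$. The simple pole is $-4\gamma^2(1+\ell)\varepsilon\bar I^2/g^2$, which gives the second of Eqs. (4).

The terms linear in $\gamma$ have cancelled from this pole. This checks the simple poles, because the linearized flow is set by anomalous dimensions of the noninteracting model, which have no two-loop term [17].

Let us discuss the Fermi-liquid parameter first. The interference term in Eq. (4) is negative and slows the growth of $\gamma_2$, which is the direction of the deviation seen in Refs. [4,5]. At $F_0^\sigma=-0.43$ its ratio to the one-loop term is about $-2/\sigma$.

This is not yet a quantitative explanation. When several couplings run, two-loop coefficients depend on how the couplings are defined. For an unpolarized gas one must also add the diffuson terms in the same scheme and the terms in $\gamma_c$ [16].

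We now turn to the prefactor. For one valley and Coulomb interaction, Eq. (3) reads

$$
\frac{d\sigma}{d\xi}=-1-\Big(1+\frac2\sigma\Big)[1+3f(\gamma_2)]+\frac{1-\frac32(1+\gamma_2)\ln(1+\gamma_2)}\sigma+\text{(two-loop diffuson term)}. \tag{25}
$$

In minimal subtraction the interplay multiplies the singlet and triplet corrections by $1+2/\sigma$ and adds a further localizing term.

For a spin-polarized Coulomb gas the result is complete and independent of the scheme, because $\sigma$ is the only running dimensionless coupling. Reference [6] gives $(d\sigma/d\xi)_{\rm U}=-1-2A_c/\sigma$, with the quoted value $A_c\approx1.64$. Therefore

$$
\frac{d\sigma}{d\xi}=-\frac32-\frac{2A_c+3/4}\sigma+O(\sigma^{-2}). \tag{26}
$$

Subtracting the noninteracting value $-1/2$ leaves the interaction correction with the prefactor

$$
\alpha_i=1+\frac{2A_c+3/4}{\sigma}\approx1+\frac{4.0}{\sigma}. \tag{27}
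$$

The Cooperon cross term supplies exactly $+1/\sigma$ of this. The sign is opposite to that in Eq. (2), and the similar magnitude is accidental. Equations (25)–(27) refer to the dependence on length. Converting them to temperature in zero field would also involve the dephasing length.

Equation (26) also fixes the metal-insulator transition of this class to second order in $x=d-2$. With $t=1/\sigma$, the flow is $dt/d\ln L=-xt+3t^2+(4A_c+3/2)t^3$. By Eq. (4), the unitary result $-d\ln z/d\ln L=t+(2+\pi^2/6)t^2$ of Ref. [7] applies unchanged. The correlation-length and dynamical exponents are

$$
\nu=\frac1x-\frac{8A_c+3}{18}+O(x),\qquad z_{\rm dyn}=2+\frac{2x}3+\frac{8A_c-9-\pi^2}{54}x^2+O(x^3). \tag{28}
$$

It remains to consider the perpendicular field $B$ used to obtain Eq. (2). It gives the Cooperons a gap of order $\Omega_B$, with $\Omega_B\tau=2k_Fl\,\mu B$, where $\tau$ is the transport time and $\mu$ the mobility. For $\sigma_0=11$ and the density $4.4\times10^{11}$ cm$^{-2}$ of Ref. [4], $\Omega_B\tau\approx1.3$ at 1 T, whereas $T\tau<0.1$. Thus $\Omega_B\gg T$ in the fields that separate the singlet and triplet channels.

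Gapped modes only shift the couplings at the magnetic length, and beyond that length the flow is the unitary one. Equation (13) shows explicitly how this happens. Add a constant gap to $C_0$ and $C_\omega$, which leaves that equation unchanged in form, and set $m=0$, $d=2$. The first two terms vanish, and the third cancels in Eq. (14) by Eq. (15). The fourth term and the annulus are proportional to $J_2$, which is bounded by the inverse gap. No term of the form $d\omega/\omega$ survives below the gap.

At order $1/\sigma$, interference therefore changes the $\ln T$ slope in these fields only through the values of the couplings, and it produces no prefactor. We do not derive the coefficient in Eq. (2). Its origin must be sought in the diffuson terms or beyond the diffusive theory.

In summary, the interplay of interference and interaction contributes the closed-form terms in Eqs. (3) and (4) to the two-loop scaling equations, at any interaction strength. These terms complete the two-loop theory of the spin-polarized Coulomb gas with time-reversal symmetry. They also exclude, at order $1/\sigma$, one of the two explanations proposed for the reduced interaction correction.
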